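\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\title{A maximum principle proof of the regularity of complex Monge-Amp\`ere equations with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Wang that weak conical solutions of the complex Monge-Amp\`ere equation along a smooth divisor are $C^{2,\alpha,\beta}$, for every cone angle $2\pi\beta\in(0,2\pi)$ and every $\alpha<\min\{\frac1\beta-1,1\}$. Classical interior estimates are applied only away from the divisor, and one quadratic barrier carries the information to the divisor. The key step is a dichotomy: at each scale, either the supremum of the trace of the metric drops by a definite amount, or solutions of the linearized equation become closer to affine functions. No Schauder theory, Calder\'on-Zygmund theory or Harnack inequality on the cone is needed. The Liouville theorem of Chen and Wang follows from the same barrier.
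\end{abstract}

\tableofcontents

\section{Introduction.}

Fix $\beta\in(0,1)$ and write the points of $\C^n=\C\times\C^{n-1}$ as $(z,w)$. Put $r=|z|^\beta$ and $\theta=\arg z$, and let $x_1,\dots,x_{2n-2}$ be the real coordinates of $w$. The flat metric with cone angle $2\pi\beta$ along $D=\{z=0\}$ is
\[
\omega_\beta=\ddb(r^2+|w|^2)=\sqrt{-1}\Big(\epsilon\wedge\bar\epsilon+\sum_a dw_a\wedge d\bar w_a\Big),\qquad \epsilon=dr+\sqrt{-1}\beta r\,d\theta .
\]
For a K\"ahler metric $\omega$ we write $\Delta_\omega u=\tr_\omega\ddb u$, and $\Delta_\beta=\Delta_{\omega_\beta}$. This article is about the equation
\begin{equation}\label{MA}
\det(\phi_{i\bar j})=\frac{f}{|z|^{2-2\beta}},\qquad\text{that is,}\qquad(\ddb\phi)^n=\frac{f}{\beta^2}\,\omega_\beta^n ,
\end{equation}
in an open set $\Omega\subset\C^n$. The weak solutions are those of \cite{CW}.

\begin{Def}(Weak conical metrics) A function $u$ belongs to $C^{1,1,\beta}(\Omega)$ if $u\in C^{2,\gamma}(\Omega\setminus D)\cap C^{\gamma}(\Omega)$ for some $\gamma\in(0,1)$, and $\ddb u$ is bounded with respect to $\omega_\beta$ on $\Omega\setminus D$. A weak conical metric is a closed positive $(1,1)$-current $\omega$ with local potentials in $C^{1,1,\beta}$ such that, for some $K\geq1$,
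\begin{equation}\label{QI}
K^{-1}\omega_\beta\leq\omega\leq K\omega_\beta\quad\text{off } D.
\end{equation}
\end{Def}

\begin{Def}(H\"older spaces, after Donaldson \cite{Don}) Let $d$ be the Euclidean distance in the polar coordinates $(re^{\sqrt{-1}\theta},w)$, which is comparable to the distance of $\omega_\beta$. The space $C^{\alpha,\beta}$ consists of the functions which are $\alpha$-H\"older for $d$. Put
\[
\nabla u=\Big(u_r,\ \frac{u_\theta}{\beta r},\ u_{x_1},\dots,u_{x_{2n-2}}\Big).
\]
We say $u\in C^{1,\alpha,\beta}$ if $u$ and the components of $\nabla u$ are in $C^{\alpha,\beta}$, and the first two components vanish on $D$. A $(1,1)$-form is $C^{\alpha,\beta}$ if its coefficients in the coframe $\epsilon,dw_a$ are in $C^{\alpha,\beta}$, and those of $\epsilon\wedge d\bar w_a$ and $dw_a\wedge\bar\epsilon$ vanish on $D$. We say $u\in C^{2,\alpha,\beta}$ if $u\in C^{1,\alpha,\beta}$ and $\ddb u$ is $C^{\alpha,\beta}$. On a general open set these conditions are understood locally.
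\end{Def}

Throughout, $\mu=\min\{\frac1\beta-1,1\}$. Our purpose is to give a simple proof of the main theorem of Chen and Wang \cite[Theorem 1.6]{CW}.

\begin{thm}\label{main}
Let $\Omega\subset\C^n$ be open and let $f\in C^{1,1,\beta}(\Omega)$, $f>0$. Suppose $\phi\in C^{1,1,\beta}(\Omega)$ solves \eqref{MA} and $\ddb\phi$ is a weak conical metric. Then $\phi\in C^{2,\alpha,\beta}(\Omega)$ for all $0<\alpha<\mu$.
\end{thm}

\begin{rmk}
The proof also shows that $\phi_{x_i}\in C^{1,\alpha,\beta}$, so the real tangential and mixed second derivatives are H\"older continuous too. Of the bound on $\ddb f$ it uses only the bound on $\Delta_\beta f$. It gives interior norm bounds near $D$ in terms of $n,\beta,\alpha,K$, $\sup|\phi|$ and $\sup|\Delta_\beta f|$.
\end{rmk}

A weak conical metric is K\"ahler-Einstein if its local potentials solve \eqref{MA} with $f=e^{\kappa\phi+h}$, where $\kappa$ is a constant and $h$ is smooth and pluriharmonic.

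\begin{cor}\label{KE}
Weak conical K\"ahler-Einstein metrics are $C^{\alpha,\beta}$ for all $0<\alpha<\mu$.
\end{cor}

The following theorem is the key step in \cite{CW}. We do not need it for Theorem \ref{main}, but our lemmas prove it in a few lines.

\begin{thm}\label{Liouville}(Liouville Theorem)
Let $\omega$ be a weak conical metric on $\C^n$ which satisfies \eqref{QI} and $\omega^n=\omega_\beta^n$ on $\C^n\setminus D$. Then $\omega=L^*\omega_\beta$ for a linear map $L$ preserving $D$.
\end{thm}

Theorem \ref{main} comes from a linear estimate in which the metric is not assumed to be continuous at $D$. For $p\in\C^{n-1}$, let
\[
A_R(p)=\{r<R,\ |w-p|<R\},\qquad A_R^*(p)=A_R(p)\setminus D,
\]
and omit $p$ when it is $0$.

\begin{Def}
A \emph{$K$-metric} on $A_R$ is a K\"ahler metric $\omega$ on $A_R^*$ which has $C^4$ local potentials there and satisfies \eqref{QI}. We associate to it the functions
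\[
F=\log(\omega^n/\omega_\beta^n),\qquad \tau=\tr_{\omega_\beta}\omega\in(0,nK].
\]
\end{Def}

\begin{thm}\label{linear}
Let $\omega$ be a $K$-metric on $A_1$ with $|\Delta_\beta F|\leq K$, and let $0<\alpha<\mu$. If $u\in C^2(A_1^*)$ and $\Delta_\omega u$ are bounded, then $u\in C^{1,\alpha,\beta}(A_{1/4})$ and
\[
|u|_{1,\alpha,\beta,A_{1/4}}\leq C\Big(\sup_{A_1^*}|u|+\sup_{A_1^*}|\Delta_\omega u|\Big).
\]
\end{thm}

We apply this to the tangential derivatives of $\phi$. That controls all entries of $\ddb\phi$ but one, and \eqref{MA} determines the last. To prove Theorem \ref{linear} we follow the monotone bounded quantity $\sup_{A_R^*}\tau$ as $R$ decreases. At a scale where it hardly drops, the strong maximum principle forces $\omega$ to be nearly flat away from $D$, and this already improves the approximation of $u$ by affine functions. The number of remaining scales is bounded, and each costs a fixed factor. We never have to show beforehand that $\omega$ is close to a flat metric near $D$.

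The proof in \cite{CW} blows up the metric and applies Theorem \ref{Liouville}, followed by Moser iteration and a perturbation argument. It rests on a conical Calder\'on-Zygmund theory, on the heat kernel estimates of \cite{CWBessel}, on Donaldson's Schauder estimate \cite{Don}, and on results of Chen-Donaldson-Sun \cite{CDS} and of \cite{CWlong}. There are two other routes to H\"older continuity of the metric. Guenancia-P\u aun \cite{GP} run the Evans-Krylov argument on branched covers, using a conical weak Harnack inequality. Tian \cite{Tian} proves a Morrey bound on the third derivatives by comparing the metric with harmonic forms. This method uses Sobolev and weak Harnack inequalities on the cone and Gehring's lemma; see also Shen \cite{Shen} and Huang-Tian-Wang \cite{HTW}. Tian's proof is the closest to ours, since it too finds a good scale from the drop of $\sup\tau$. Here the integral estimates on the cone are all replaced by the barrier of Lemma \ref{barrier}. Unlike \cite{GP,HTW}, we treat only smooth divisors, as in \cite{CW}.

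Several ideas are borrowed. Differentiating along $D$ and recovering the normal entry from the equation is taken from \cite{CW}, and the use of holonomy to split a flat metric is in \cite{CDS}. Lemmas \ref{mp} and \ref{harmonic} follow the approach of Guo-Song \cite{GS}. Improving an affine approximation scale by scale is Caffarelli's method \cite{Caf}, used on cones by de Borbon-Edwards \cite{dBE}. Barriers which prevent concentration at a singular set appear in Chiu-Sz\'ekelyhidi \cite{CS}, and the counting of bad scales is as in Cheeger-Naber \cite{CN}. For Liouville theorems proved with subharmonic traces, see \cite{CWlong,LLZ}. No result about conical metrics is assumed below. The classical facts we use are stated in Appendix A.

\textbf{Constants:} Unless stated otherwise, $C$ depends only on $n,\beta,K$ and the H\"older exponent, and may change from line to line. If $n=1$, the variable $w$ is absent.

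\textbf{Affine functions and rescaling:} \emph{Affine} always means a real affine function $\ell$ of $w$ alone; thus $\Delta_\omega\ell=0$ for every $\omega$. The map $\Phi_{p,R}(z,w)=(R^{1/\beta}z,\,p+Rw)$ sends $A_1$ onto $A_R(p)$. If $\omega$ is a $K$-metric on $A_R(p)$, its \emph{rescaling} $\tilde\omega=R^{-2}\Phi_{p,R}^*\omega$ is a $K$-metric on $A_1$. Writing $\Phi=\Phi_{p,R}$, we have
\begin{equation}\label{scaling}
\tilde\tau=\tau\circ\Phi,\qquad \Delta_\beta\tilde F=R^2(\Delta_\beta F)\circ\Phi,\qquad \Delta_{\tilde\omega}(u\circ\Phi)=R^2(\Delta_\omega u)\circ\Phi .
\end{equation}

\section{The maximum principle near the divisor.}

In this section we show that a bounded subsolution is controlled near $D$ by its values at a small distance from $D$. Only \eqref{QI} is used.

\begin{lem}\label{mp}
Let $\omega$ be a $K$-metric on $A_1$ and let $U\Subset A_1$ be open. Suppose $u$ is $C^2$ near $\bar U\setminus D$, and on $U\setminus D$ it is bounded above and satisfies $\Delta_\omega u\geq0$. Then $\sup_{U\setminus D}u\leq\sup_{\partial U\setminus D}u$.
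\end{lem}

\begin{proof}[Proof of Lemma \ref{mp}]
Since $\log|z|$ is pluriharmonic and negative on $A_1^*$, for $\varepsilon>0$ the function $u+\varepsilon\log|z|$ is a subsolution which lies below $u$ and tends to $-\infty$ at $D$. Apply the usual maximum principle to it and let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{barrier}(The barrier)
Let $\omega$ be a $K$-metric on $A_1$. Suppose $u\in C^2(A_1^*)$ satisfies $u\leq M$ and $\Delta_\omega u\geq-\eta$, where $\eta\geq0$. For $0<t\leq s\leq\frac14$, let $m$ be the maximum of $u$ on the compact set
\[
Z_{t,s}=\{t\leq r\leq s,\ |w|\leq2s\}\subset A_1^* .
\]
Then
\begin{equation}\label{barrierineq}
\sup_{A_s^*}u\leq m+nK^2t^2\Big(\frac{M-m}{s^2}+\eta\Big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $(z_0,w_0)\in A_s^*$. If $|z_0|^\beta\geq t$, then $u(z_0,w_0)\leq m$. Otherwise the point lies in the thin cylinder $U=\{r<t,\ |w-w_0|<s\}$. On $\bar U$ consider
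\[
b=|w-w_0|^2+nK^2(t^2-r^2)\geq0 .
\]
By \eqref{QI}, $\Delta_\omega|w-w_0|^2\leq(n-1)K$ and $\Delta_\omega r^2\geq K^{-1}$, so $\Delta_\omega b\leq-K\leq-1$. Hence
\[
u-m-\Big(\frac{M-m}{s^2}+\eta\Big)b
\]
is a subsolution. It is nonpositive on $\partial U\setminus D$, because $u\leq m$ where $r=t$, and $b\geq s^2$ where $|w-w_0|=s$. By Lemma \ref{mp} it is nonpositive at $(z_0,w_0)$, where $b\leq nK^2t^2$.
\end{proof}

\begin{cor}\label{nonconc}
Let $\omega_j$ be $K$-metrics on $A_1$. Suppose $u_j\in C^2(A_1^*)$ are uniformly bounded, satisfy $\Delta_{\omega_j}u_j\geq-1$, and converge to $u$ locally uniformly on $A_1^*$. Then for $0<s\leq\frac14$,
\[
\limsup_{j\to\infty}\ \sup_{A_s^*}u_j\leq\sup_{A_{3s}^*}u .
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{nonconc}]
We have $Z_{t,s}\subset A_{3s}^*$. In \eqref{barrierineq}, let $j\to\infty$ and then $t\to0$.
\end{proof}

\section{Metrics whose trace does not drop.}

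In this section we identify the limits of metrics for which $\sup\tau$ is almost the same at two scales. Near a point off $D$, a branch of $\xi=z^\beta$ gives \emph{flat coordinates} $(\xi,w)$, in which $\omega_\beta$ is Euclidean. So the classical interior theory applies there. We need it in the following form, which is checked in Appendix A.

\begin{lem}\label{interior}
\begin{enumerate}
\item Let $\omega$ be a $K$-metric on $A_1$ with $|\Delta_\beta F|\leq K$, let $Z\subset A_1^*$ be compact, and let $0<\alpha<1$. For $u\in C^2(A_1^*)$, the $C^{\alpha,\beta}(Z)$-norm of $\nabla u$ is at most $C_Z(\sup|u|+\sup|\Delta_\omega u|)$.
\item Let $\omega_j$ be $K$-metrics on $A_1$ with $\sup|\Delta_\beta F_j|\to0$. Then a subsequence converges locally uniformly on $A_1^*$ to a smooth $K$-metric $\omega_0$ with $\Delta_\beta F_0=0$. If also $u_j\in C^2(A_1^*)$, $|u_j|\leq1$ and $\sup|\Delta_{\omega_j}u_j|\to0$, then along a further subsequence $u_j$ converges locally uniformly on $A_1^*$ to a smooth $v$ with $\Delta_{\omega_0}v=0$.
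\end{enumerate}
\end{lem}

In flat coordinates, $F=\log\det(g_{i\bar j})$ and $\tau=\sum_kg_{k\bar k}$. Applying $\sum_k\partial_k\partial_{\bar k}$ to $F$ and using $\partial_k\partial_{\bar k}g_{i\bar j}=\partial_i\partial_{\bar j}g_{k\bar k}$, we get the familiar identity of Aubin and Yau:
\begin{equation}\label{Bochner}
\Delta_\omega\tau=\Delta_\beta F+\sum_k g^{i\bar q}g^{p\bar j}\,\partial_kg_{i\bar j}\,\partial_{\bar k}g_{p\bar q}.
\end{equation}
The last sum is nonnegative, and vanishes only where all first derivatives of the $g_{i\bar j}$ vanish.

By a \emph{product metric} we mean a $K$-metric
\begin{equation}\label{product}
\omega_0=\ddb\Big(c\,r^2+\sum_{a,b}h_{a\bar b}w_a\bar w_b\Big)
\end{equation}
with constant $c$ and $h_{a\bar b}$. It equals $L^*\omega_\beta$ for a linear map $L(z,w)=(c^{1/(2\beta)}z,Tw)$.

\begin{prop}\label{rigidity}
Let $\omega_j$ be $K$-metrics on $A_1$ and $\delta_j\to0$. Suppose
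\[
|\Delta_\beta F_j|\leq\delta_j,\qquad \sup_{A_1^*}\tau_j-\sup_{A_{1/4}^*}\tau_j\leq\delta_j .
\]
Then a subsequence converges locally uniformly on $A_1^*$ to a product metric.
\end{prop}

\begin{proof}[Proof of Proposition \ref{rigidity}]
Pass to a subsequence with $\omega_j\to\omega_0$ as in Lemma \ref{interior}, and with $M_j=\sup_{A_1^*}\tau_j\to M$. Then $\tau_0\leq M$. By \eqref{Bochner}, $\Delta_{\omega_j}\tau_j\geq-\delta_j$. Take $s=\frac14$, define $t$ by $nK^2t^2=s^2/2$, and let $m_j=\max_{Z_{t,s}}\tau_j$. Lemma \ref{barrier} gives
\[
M_j-\delta_j\leq\sup_{A_{1/4}^*}\tau_j\leq m_j+\tfrac12(M_j-m_j)+\delta_j ,
\]
so $M_j-m_j\leq4\delta_j$. Therefore $\tau_0$ takes the value $M$ at a point of the compact set $Z_{t,s}\subset A_1^*$. Since $\Delta_{\omega_0}\tau_0\geq0$ and $A_1^*$ is connected, the strong maximum principle shows that $\tau_0$ is constant. By \eqref{Bochner}, the coefficients of $\omega_0$ in flat coordinates are locally constant.

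The coefficients of $d\xi\wedge d\bar\xi$ and $dw_a\wedge d\bar w_b$ do not depend on the branch of $\xi$, so they are constant on $A_1^*$. Continuing along a loop around $D$ multiplies $d\xi$ by $e^{2\pi\sqrt{-1}\beta}\neq1$. As $\omega_0$ is single valued, the constant coefficient of $d\xi\wedge d\bar w_b$ must be zero. Thus $\omega_0$ has the form \eqref{product}.
\end{proof}

\section{The $C^{1,\alpha,\beta}$ estimate with bounded right hand side.}

In this section we prove Theorem \ref{linear}. We begin with harmonic functions of a product metric; this is where the number $\mu$ enters.

\begin{lem}\label{harmonic}
Let $\omega_0$ be a product metric and $0<\alpha'<\mu$. Suppose $v$ is smooth on $A_1^*$, $|v|\leq1$ and $\Delta_{\omega_0}v=0$. Then there is an affine $\ell$ such that
\[
|v-\ell|\leq C_1R^{1+\alpha'}\ \text{ on }A_R^*\quad\text{for all }R\leq\tfrac12,\qquad C_1=C_1(n,\beta,K,\alpha').
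\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{harmonic}]
Step 1: Tangential derivatives. Let $x$ be one of the $x_i$, and $0<s<s'\leq1$. We claim that
\begin{equation}\label{Bernstein}
\sup_{A_s^*}|v_x|\leq C_{s,s'}\sup_{A_{s'}^*}|v| .
\end{equation}
Let $\chi$ be a cutoff function, compactly supported in $A_{s'}$, equal to $1$ on $A_s$, and independent of $z$ near $D$. Since $\Delta_{\omega_0}$ commutes with translations in $w$, the function $v_x$ is harmonic. For the same reason it suffices to prove \eqref{Bernstein} for the mollifications of $v$ in the variable $w$, so we may assume that $v_x$ is bounded near the support of $\chi$. By the Cauchy-Schwarz inequality,
\[
\Delta_{\omega_0}(\chi^2v_x^2)\geq\big(\Delta_{\omega_0}\chi^2-8|\partial\chi|_{\omega_0}^2\big)v_x^2,\qquad \Delta_{\omega_0}v^2=2|\partial v|_{\omega_0}^2\geq\frac{v_x^2}{2K}.
\]
Hence $\chi^2v_x^2+Nv^2$ is a bounded subsolution for a constant $N=N(n,\beta,K,s,s')$. Lemma \ref{mp}, on a neighborhood of the support of $\chi$, gives \eqref{Bernstein}. Applying \eqref{Bernstein} to $v$ and then to $v_x$, we see that the first and second derivatives of $v$ in $w$ are bounded by $C$ on $A_{3/4}^*$.

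Step 2: The normal variable. Put $\gamma=\beta(1+\alpha')$. The condition $\alpha'<\mu$ says exactly that $\gamma<\min\{2\beta,1\}$. By Step 1 and the equation,
\[
|v_{z\bar z}|\leq C|z|^{2\beta-2}\leq C|z|^{\gamma-2}\quad\text{on }A_{3/4}^*.
\]
Fix $w$ with $|w|<\frac34$. On the disk $\{r<\frac34\}$ let $V$ be the logarithmic potential with $V_{z\bar z}=v_{z\bar z}(\cdot,w)$. It is continuous and bounded by $C$. Since $0<\gamma<1$, the following integral converges, and by scaling
\[
|V_z(z)|\leq C\int_{\C}\frac{|\zeta|^{\gamma-2}}{|z-\zeta|}\,dA(\zeta)=C'|z|^{\gamma-1}.
\]
The function $v(\cdot,w)-V$ is bounded and harmonic on the punctured disk. It therefore extends harmonically, and its Euclidean gradient is bounded by $C$ on $\{r\leq\frac12\}$. Thus $v(0,w)=\lim_{z\to0}v(z,w)$ exists, and
\[
|v(z,w)-v(0,w)|\leq C|z|^\gamma=Cr^{1+\alpha'}\quad\text{for }r\leq\tfrac12 .
\]
By Step 1, $v(0,\cdot)$ is a uniform limit of functions with $C^2$-norm at most $C$, so its $C^{1,1}$-norm is at most $C$. Let $\ell$ be its first order Taylor polynomial at $0$. Then $|v-\ell|\leq C(r^{1+\alpha'}+|w|^2)$ on $A_{1/2}^*$.
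\end{proof}

\begin{prop}\label{onestep}
Let $0<\alpha<\mu$. There are $\lambda,\delta\in(0,1)$, depending only on $n,\beta,K,\alpha$, with the following property. Suppose $\omega$ is a $K$-metric on $A_1$, $u\in C^2(A_1^*)$, and
\[
|\Delta_\beta F|\leq\delta,\qquad\sup_{A_1^*}\tau-\sup_{A_\lambda^*}\tau\leq\delta,\qquad|u|\leq1,\qquad|\Delta_\omega u|\leq\delta .
\]
Then $|u-\ell|\leq\lambda^{1+\alpha}$ on $A_\lambda^*$ for some affine $\ell$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{onestep}]
Let $\alpha'=(\alpha+\mu)/2$, and choose $\lambda\leq\frac18$ with $C_1(3\lambda)^{1+\alpha'}\leq\frac12\lambda^{1+\alpha}$. If no $\delta$ works, there are counterexamples $\omega_j,u_j$ with $\delta_j\to0$. By Proposition \ref{rigidity} and Lemma \ref{interior}, we may assume that $\omega_j$ converges to a product metric $\omega_0$ and $u_j$ to a function $v$, locally uniformly on $A_1^*$, where $|v|\leq1$ and $\Delta_{\omega_0}v=0$. Take $\ell$ from Lemma \ref{harmonic}. Corollary \ref{nonconc}, applied to $\pm(u_j-\ell)$, gives
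\[
\limsup_{j\to\infty}\ \sup_{A_\lambda^*}|u_j-\ell|\leq\sup_{A_{3\lambda}^*}|v-\ell|\leq\tfrac12\lambda^{1+\alpha}.
\]
So $u_j$ is not a counterexample when $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We may assume $|u|\leq1$ and $|\Delta_\omega u|\leq1$.

Step 1: Counting the bad scales. Fix $R_0\leq\frac12$ with $KR_0^2\leq\delta$ and $R_0^{1-\alpha}\leq\delta$, and let $R_k=\lambda^kR_0$. For $|p|\leq\frac14$ define
\[
M_k=\sup_{A_{R_k}^*(p)}\tau,\qquad a_k=\max\Big\{1,\ R_k^{-1-\alpha}\min_{\ell\ \mathrm{affine}}\ \sup_{A_{R_k}^*(p)}|u-\ell|\Big\}.
\]
Clearly $a_0\leq R_0^{-2}$ and $a_{k+1}\leq\lambda^{-2}a_k$ for all $k$. Call $k$ \emph{good} if $M_k-M_{k+1}\leq\delta$. Suppose $k$ is good and $\ell$ attains the minimum in $a_k$. By \eqref{scaling}, the rescaling of $\omega$ from $A_{R_k}(p)$ and the function
\[
\frac{(u-\ell)\circ\Phi_{p,R_k}}{a_kR_k^{1+\alpha}}
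\]
satisfy the hypotheses of Proposition \ref{onestep}. Its conclusion gives $a_{k+1}\leq a_k$. The sequence $M_k$ is nonincreasing and lies in $(0,nK]$, so at most $nK/\delta$ indices are not good. Hence
\[
a_k\leq\lambda^{-2nK/\delta}R_0^{-2}\quad\text{for all }k .
\]
Consequently, for every $R\leq\frac12$ there is an affine $\ell_{p,R}$ with $|u-\ell_{p,R}|\leq CR^{1+\alpha}$ on $A_R^*(p)$.

Step 2: From affine approximation to the H\"older bound. This part is routine. An affine function bounded by $a$ on a ball of radius $R$ has slope at most $a/R$. So the values of $\ell_{p,R}$ and $\ell_{p,R/2}$ at $p$ differ by at most $CR^{1+\alpha}$, and their slopes by at most $CR^\alpha$. Summing over dyadic radii, we obtain an affine $\ell_p$ with
\begin{equation}\label{pointwise}
|u-\ell_p|\leq CR^{1+\alpha}\ \text{ on }A_R^*(p)\quad\text{for all }R\leq\tfrac12 .
\end{equation}
Taking $R=\frac12$ bounds $\nabla\ell_p$. If $R=|p-q|\leq\frac14$, we compare $\ell_p$ and $\ell_q$ on $A_R(p)\subset A_{2R}(q)$. Together these give
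\begin{equation}\label{slopes}
|\nabla\ell_p|\leq C,\qquad|\nabla\ell_p-\nabla\ell_q|\leq C|p-q|^\alpha\qquad(|p|,|q|\leq\tfrac14).
\end{equation}

Let $P=(z,p)\in A_{1/4}^*$ and $R=2r(P)$. By \eqref{pointwise} and \eqref{scaling}, the function $R^{-1-\alpha}(u-\ell_p)\circ\Phi_{p,R}$ and its Laplacian for the rescaled metric are bounded by $C$ on $A_1^*$. Apply part 1 of Lemma \ref{interior} with $Z=\{\frac14\leq r\leq\frac34,\ |w|\leq\frac14\}$ and scale back. Since $\nabla\ell_p$ is constant, we get
\begin{align}
|\nabla u(P)-\nabla\ell_p|&\leq Cr(P)^\alpha,\label{toD}\\
|\nabla u(P)-\nabla u(Q)|&\leq Cd(P,Q)^\alpha\quad\text{if }d(P,Q)\leq\tfrac12r(P).\label{near}
\end{align}
If instead $Q=(z',q)\in A_{1/4}^*$ has $d(P,Q)>\frac12r(P)$, then $r(P)$, $r(Q)$ and $|p-q|$ are all at most $3d(P,Q)$. In that case the inequality in \eqref{near} follows from \eqref{toD} at $P$ and $Q$ and from \eqref{slopes}. So $\nabla u$ is bounded in $C^{\alpha,\beta}(A_{1/4})$, and $u$ is Lipschitz for $d$. The first two components of $\nabla\ell_p$ are zero, so by \eqref{toD} those of $\nabla u$ vanish on $D$.
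\end{proof}

\section{Proof of the Main Theorems.}

In this section we deduce Theorem \ref{main}, Corollary \ref{KE} and Theorem \ref{Liouville}. By rescaling, Theorem \ref{linear} holds for any pair of cylinders $A_{R/4}\subset A_R$.

\begin{proof}[Proof of Theorem \ref{main}]
Off $D$ we have $f\in C^{2,\gamma}$, so $\phi\in C^{4,\gamma}$ there by fact (b) of Appendix A. It remains to work near a point of $D$. After rescaling we may assume that this point is the origin and $\bar A_1\subset\Omega$. Then $\omega=\ddb\phi$ is a $K$-metric on $A_1$, with $F=\log(f/\beta^2)$ bounded. We apply Theorem \ref{linear} three times.

First take the metric $\omega_\beta$ and $u=f$. We find that $f\in C^{1,\alpha,\beta}(A_{1/4})$. Hence $\nabla F$ and
\[
\Delta_\beta F=\frac{\Delta_\beta f}{f}-\frac{|\partial f|^2_{\omega_\beta}}{f^2}
\]
are bounded on $A_{1/4}^*$. After enlarging $K$, Theorem \ref{linear} applies to $\omega$ on $A_{1/4}$.

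Next take $u=\phi$, for which $\Delta_\omega\phi=n$. We find that $\phi\in C^{1,\alpha,\beta}(A_{1/16})$. In particular each $\phi_{x_i}$ is bounded there.

Finally take $u=\phi_{x_i}$. Differentiating \eqref{MA} in $x_i$ gives $\Delta_\omega\phi_{x_i}=F_{x_i}$, which is bounded. So $\phi_{x_i}\in C^{1,\alpha,\beta}(A_{1/64})$.

In the coframe $\epsilon,dw_a$, the matrix of $\omega$ is
\[
\begin{pmatrix}\sigma&B\\B^*&H\end{pmatrix},\qquad H_{a\bar b}=\phi_{w_a\bar w_b},\qquad B_{\bar b}=\frac12\Big(\partial_r-\frac{\sqrt{-1}}{\beta r}\partial_\theta\Big)\phi_{\bar w_b}.
\]
We have just shown that $H$ and $B$ are in $C^{\alpha,\beta}(A_{1/64})$ and that $B$ vanishes on $D$. The determinant of this matrix is $f/\beta^2$, so
\[
\sigma=\frac{f}{\beta^2\det H}+BH^{-1}B^* .
\]
Since $H\geq K^{-1}I$, it follows that $\sigma\in C^{\alpha,\beta}(A_{1/64})$. Thus $\phi\in C^{2,\alpha,\beta}(A_{1/64})$.
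\end{proof}

\begin{proof}[Proof of Corollary \ref{KE}]
The function $\Delta_\beta\phi$ is bounded, so Theorem \ref{linear} for $\omega_\beta$ shows that $\nabla\phi$ is locally bounded. Hence, with $F=\kappa\phi+h-\log\beta^2$, the form $\ddb f=f(\kappa\,\omega+\sqrt{-1}\partial F\wedge\bar\partial F)$ is locally bounded with respect to $\omega_\beta$. So $f$ is locally in $C^{1,1,\beta}$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
By fact (b) of Appendix A, $\omega$ is smooth off $D$. Let $\omega_j=j^{-2}\Phi_{0,j}^*\omega$. Then $F_j=0$, and both $\sup_{A_1^*}\tau_j$ and $\sup_{A_{1/4}^*}\tau_j$ tend to $\sup_{\C^n\setminus D}\tau$. By Proposition \ref{rigidity}, a subsequence converges to a product metric $\omega_0=L^*\omega_\beta$, and $\omega_0^n=\omega_\beta^n$.

The functions $u_j=\tr_{\omega_0}\omega_j$ are uniformly bounded and tend to $n$ locally uniformly on $A_1^*$. Identity \eqref{Bochner}, computed in flat coordinates for $\omega_0$, gives $\Delta_{\omega_j}u_j\geq0$. Since $\omega_0$ is invariant under these rescalings, Corollary \ref{nonconc} yields
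\[
\sup_{\C^n\setminus D}\tr_{\omega_0}\omega=\lim_j\ \sup_{A_{1/4}^*}u_j\leq n .
\]
The eigenvalues of $\omega$ with respect to $\omega_0$ thus have product $1$ and sum at most $n$, so they all equal $1$. Hence $\omega=\omega_0$ off $D$. The equality extends across $D$ because both currents have bounded local potentials.
\end{proof}

\section{Appendix A: Interior estimates in the smooth case.}

We use the following classical facts on Euclidean balls $B'\Subset B\subset\C^n$.
\begin{enumerate}
\item[(a)] (The Evans-Krylov estimate; see \cite{Blocki} or \cite{YuWang}.) Suppose $\psi\in C^4(B)$, $K^{-1}I\leq(\psi_{i\bar j})\leq KI$, and the $C^1(B)$-norms of $\psi$ and $\log\det(\psi_{i\bar j})$ are at most $N$. Then $|\psi|_{C^{2,\gamma}(B')}\leq C$, where $\gamma\in(0,1)$ and $C$ depend only on $n,K,N,B,B'$.
\item[(b)] (\cite[Lemma 17.16]{GT}.) If $\psi\in C^2(B)$, $(\psi_{i\bar j})>0$ and $\log\det(\psi_{i\bar j})\in C^{k,\gamma}$ with $k\geq1$ and $0<\gamma<1$, then $\psi\in C^{k+2,\gamma}_{loc}(B)$.
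\item[(c)] (\cite[Theorem 9.11]{GT}.) If $\mathcal L=a^{ij}\partial_i\partial_j$ is uniformly elliptic with $C^\gamma$ coefficients and $1<q<\infty$, then $|u|_{W^{2,q}(B')}\leq C(\sup_B|u|+\sup_B|\mathcal Lu|)$ for $u\in C^2(B)$. Here $C$ depends only on $n,q,B,B'$, the ellipticity and the H\"older bound.
\item[(d)] (\cite[Theorem 4.4.2]{Hor}.) A $\bar\partial$-closed $(0,1)$-form $\nu\in L^2(B)$ equals $\bar\partial y$ for a function $y$ with $|y|_{L^2(B)}\leq C_B|\nu|_{L^2(B)}$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{interior}]
Both parts are local on $A_1^*$, by a covering and a diagonal argument. So we work on a ball in flat coordinates, which we shrink finitely many times. As $F$ and its Laplacian are bounded, $F$ is bounded in $C^1$.

We first choose a bounded potential, in the usual way. Poincar\'e's homotopy formula gives a real $1$-form $\nu$ with $d\nu=\omega$ and $|\nu|\leq C$. Then $\bar\partial\nu^{0,1}=0$, so (d) gives $\nu^{0,1}=\bar\partial y$ with $|y|_{L^2}\leq C$. The function $\psi=2\operatorname{Im}y$ satisfies $\ddb\psi=\omega$. It is $C^4$, since it differs from the given local potentials by pluriharmonic functions. Its $L^2$-norm and its Laplacian are bounded, so it is bounded in $C^1$ on a smaller ball.

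Now (a) bounds $\psi$ in $C^{2,\gamma}$, and hence $\omega$ in $C^\gamma$. Part 1 follows from (c) with $q$ large and the Sobolev embedding $W^{2,q}\subset C^{1,\alpha}$.

For part 2, a subsequence of the potentials $\psi_j$ converges in $C^2$ to some $\psi_0$. The limit $F_0=\log\det((\psi_0)_{i\bar j})$ is weakly harmonic, hence smooth, so $\psi_0$ is smooth by (b). By (c), a subsequence of the $u_j$ converges uniformly, and weakly in $W^{2,q}$, to a function $v$. The coefficients of $\Delta_{\omega_j}$ converge uniformly, so $\Delta_{\omega_0}v=0$, and $v$ is smooth by linear elliptic regularity.
\end{proof}

\end{document}
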